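\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}

\begin{document}
\begin{frontmatter}

\title{Spectral problem for the $N$-component nonlinear Schr\"odinger equation in $2+1$ dimensions: Symmetries of arbitrary order and similarity reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All local symmetries, of any differential order, are determined for an $N$-component nonlinear Schr\"odinger equation in $2+1$ dimensions, for its Lax pair with $M$ eigenfunctions, and for the system that also includes the singular manifolds. The numbers $N$ and $M$ and the signs of the nonlinearity are arbitrary. Every symmetry is the sum of a Lie point symmetry and an $x$-independent shift of the potential. The point symmetries of the full system depend on $N^2+5$ arbitrary functions and on an element of $u(M,M)$. The similarity reductions of the Lax pair to $1+1$ dimensions are then classified. Besides the three known ones, they include a spectral problem with moving poles, the Heisenberg ferromagnet and its radial version. In each nonlinear case the spectral parameter is shown to be non-removable.
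\end{abstract}

\end{frontmatter}

\section{Introduction}

A symmetry of a differential equation is an infinitesimal deformation that takes solutions to solutions. Lie point symmetries act on the independent variables and the fields alone. Generalized symmetries may also depend on derivatives of any order \cite{Olver}. Point symmetries can be found by a finite calculation, but no calculation at a fixed order shows that a list of generalized symmetries is complete.

For an integrable equation one can also ask for the symmetries of the Lax pair \cite{Legare}. They reduce the equation and its linear problem together, and they explain where the spectral parameter of the reduced problem comes from. If the singular manifold of the Painlev\'e expansion \cite{Weiss} is added as a further unknown, Darboux transformations become point transformations too. Lou \cite{Lou} showed this for the KdV equation, and obtained related results for other models.

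Albares, Conde and Est\'evez \cite{ACE} studied a two-component version of Fokas' nonlinear Schr\"odinger (NLS) equation in $2+1$ dimensions \cite{Fokas}. They derived a Lax pair by the singular manifold method and computed its point symmetries, which contain nine arbitrary functions and one constant. They also gave three reductions to $1+1$ dimensions. Point symmetries of related scalar equations appear in \cite{CW,SL}, and the same programme was later applied to other spectral problems \cite{AEL,AEGO}. Recent work on the Nyzhnyk models and their Lax representations \cite{VBP}, and on the KP equation \cite{CK}, is also concerned with point symmetries. Higher symmetries of integrable equations in $2+1$ dimensions are typically nonlocal \cite{MY}. For the system of \cite{ACE}, however, we know of no proof that local ones are absent, nor of a description of those that depend on the eigenfunctions.

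This paper settles both questions, for any number of components. Section 2 introduces the system. Section 3 contains the main result, Theorem \ref{main}, which lists all its symmetries with no restriction on their order or functional form. Section 4 gives the commutation relations. In Section 5 we classify the similarity reductions, find families that are absent from \cite{ACE}, and prove that the spectral parameter is essential. Section 6 gives the conclusions.

\section{The Lax pair and the singular manifold}

Fix $N\ge1$ and a diagonal $N\times N$ matrix $J$ with entries $\pm1$. A dagger denotes the conjugate transpose. For a field $a$ with $N$ rows we put $a^*=a^\dagger J$, and for an endomorphism $K$ of $\mathbb C^N$ we put $K^\sharp=JK^\dagger J$. The system is
\begin{equation}\label{sys}
i\alpha_t+\alpha_{xx}+2m_x\alpha=0,\qquad (m_y+\alpha^*\alpha)_x=0,
\end{equation}
where $\alpha$ is a column in $\mathbb C^N$ and $m$ is real. The case of \cite{ACE} is $N=2$, $J=I$. We write $D_x,D_y,D_t$ for the total derivatives and set
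\[
\beta=\alpha^*,\qquad u=m_x,\qquad f=m_y+\beta\alpha,
\]
\[
L=iD_t+D_x^2+2u,\qquad \bar L=-iD_t+D_x^2+2u.
\]
Thus $L\alpha=0$, $\bar L\beta=0$ and $D_xf=0$.

\subsection{Lax pair}

We take $M\ge1$ copies of the Lax pair of \cite{ACE}, written for $N$ components. With $\psi$ a row of length $M$ and $\chi$ an $N\times M$ matrix, they read
\begin{equation}\label{lax}
\psi_y=-\beta\chi,\qquad \chi_x=-\alpha\psi,\qquad \bar L\psi=0,\qquad \chi_t=i(\alpha\psi_x-\alpha_x\psi).
\end{equation}
The singular manifold becomes a Hermitian $M\times M$ matrix $\phi$, defined by
\begin{equation}\label{sm}
d\phi=\psi^\dagger\psi\,dx+\chi^*\chi\,dy+i(\psi_x^\dagger\psi-\psi^\dagger\psi_x)\,dt.
\end{equation}
By (\ref{sys}), each mixed derivative has the same value in both orders:
\begin{align*}
\chi_{xt}&=i(\alpha\psi_{xx}-\alpha_{xx}\psi),\qquad
\psi_{yt}=i(\beta_{xx}+2u\beta)\chi+i\beta(\alpha_x\psi-\alpha\psi_x),\\
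\phi_{xt}&=i(\psi^\dagger_{xx}\psi-\psi^\dagger\psi_{xx}),\qquad
\phi_{xy}=-\chi^*\alpha\psi-\psi^\dagger\beta\chi,\\
\phi_{yt}&=i\chi^*(\alpha\psi_x-\alpha_x\psi)-i(\psi_x^\dagger\beta-\psi^\dagger\beta_x)\chi.
\end{align*}

\subsection{Coordinates}

Since there are no further compatibility conditions, the derivatives not determined by (\ref{sys})--(\ref{sm}) are coordinates on the infinite prolongation of the system. We use $f$ in place of $m_y$, write $a^{(n)}=D_y^na$, and arrange the coordinates in levels:
\[
\begin{array}{ll}
\text{level }-2: & x,\ y,\ t,\quad m_{k,l}=D_x^kD_t^lm,\quad f_{k,l}=D_y^kD_t^lf;\\[2pt]
\text{level }-1: & D_x^k\psi,\quad\phi;\\[2pt]
\text{level }n\ge0: & D_x^k\alpha^{(n)},\quad\chi^{(n)}.
\end{array}
\]
Here $k,l\ge0$. Complex conjugates are included, and partial derivatives in complex coordinates are Wirtinger derivatives.

All statements are local. Let $\F$ be the ring of germs, at an arbitrary point, of smooth complex functions of finitely many coordinates. Let $\F_n$ consist of those that involve only levels $\le n$, and let $\I$ consist of the functions of $y$, $t$ and the $f_{k,l}$. The same symbols are used for matrices with such entries.

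For $n\ge1$ we have $\psi^{(n)}\in\F_{n-1}$ and
\begin{equation}\label{un}
u^{(n)}=-D_xD_y^{n-1}(\beta\alpha),\qquad
L\alpha^{(n)}=-2\sum_{s=1}^n\binom ns u^{(s)}\alpha^{(n-s)}.
\end{equation}
Both expressions lie in $\F_{n-1}$. It follows that every $\F_n$ is closed under $D_x$ and $D_t$.

\section{Symmetries of arbitrary order}

A generalized symmetry is given by its characteristic, that is, by variations $(A,\mu,\hat\psi,\hat\chi,\hat\phi)$ of $(\alpha,m,\psi,\chi,\phi)$ that lie in $\F$ and solve the linearized equations, with $\mu$ real and $\hat\phi$ Hermitian. As usual \cite{Olver}, vector fields are identified when their characteristics agree on the prolonged system.

Consider the following vector fields. Conjugate terms are understood, a dot means $d/dt$, and a prime means $d/dy$:
\begin{align*}
X(\tau,\sigma,\kappa)&=\tau\partial_t+\xi\partial_x
+\left(i\vartheta-\tfrac14\dot\tau\right)\alpha\,\partial_\alpha
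-\left(i\vartheta+\tfrac14\dot\tau\right)\psi\,\partial_\psi\\
&\quad+\tfrac12\left(\int_0^x\vartheta_t\,dx-\dot\tau m\right)\partial_m,\\
Y(c,K)&=c\,\partial_y+\left(K-\tfrac12c'\right)\alpha\,\partial_\alpha+\left(K-\tfrac12c'\right)\chi\,\partial_\chi,\\
Z(\delta)&=\delta\,\partial_m,\\
W(E,\Lambda,H)&=\chi H\psi^\dagger\partial_\alpha+\psi H\psi^\dagger\partial_m
+\psi(\Lambda-H\phi)\partial_\psi+\chi(\Lambda-H\phi)\partial_\chi\\
&\quad+(E+\Lambda^\dagger\phi+\phi\Lambda-\phi H\phi)\partial_\phi,
\end{align*}
where
\begin{equation}\label{xi}
\xi=\tfrac12\dot\tau x+\sigma,\qquad \vartheta=\tfrac18\ddot\tau x^2+\tfrac12\dot\sigma x+\kappa.
\end{equation}
The arbitrary elements are:
\begin{itemize}
\item three real functions $\tau(t)$, $\sigma(t)$, $\kappa(t)$;
\item a real function $c(y)$ and an $N\times N$ matrix $K(y)$ with $K^\sharp=-K$;
\item a real function $\delta\in\I$;
\item constant $M\times M$ matrices $E=E^\dagger$, $H=H^\dagger$ and $\Lambda$.
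\end{itemize}

\begin{theorem}\label{main}
Let $N$, $M$ and $J$ be arbitrary.
\begin{enumerate}
\item[(a)] The generalized symmetries of (\ref{sys})--(\ref{sm}) are exactly the fields
\[
X(\tau,\sigma,\kappa)+Y(c,K)+Z(\delta)+W(E,\Lambda,H).
\]
\item[(b)] Those of the Lax pair (\ref{sys})--(\ref{lax}) are obtained by setting $H=0$ and omitting $\partial_\phi$.
\item[(c)] Those of (\ref{sys}) are obtained by also omitting $\partial_\psi$ and $\partial_\chi$.
\end{enumerate}
In each case the point symmetries are those with $\delta=\delta(y,t)$.
\end{theorem}

The point symmetries therefore contain $N^2+5$ real functions. For $N=2$, $J=I$, $M=1$, those in (b) are the ones found in \cite{ACE}, whose $K_1,K_2,K_3,C_1,\lambda$ are our $\tau/8,\sigma/2,\kappa,c/2,\Lambda$.

The proof occupies the rest of this section. It uses pseudodifferential operators, as in the theory of formal symmetries \cite{MSS}.

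\subsection{Finite transformations}

We first check that the listed fields are symmetries. Given real functions $T(t),S(t),\Theta_0(t)$ with $\dot T>0$, put $g=\dot T^{1/2}$ and
\begin{equation}\label{T}
\begin{gathered}
\tilde t=T,\qquad \tilde x=gx+S,\qquad \Theta=\frac{\dot g}{4g}x^2+\frac{\dot S}{2g}x+\Theta_0,\\
\tilde\alpha=\frac{e^{i\Theta}\alpha}{\sqrt g},\qquad \tilde\psi=\frac{e^{-i\Theta}\psi}{\sqrt g},\qquad
\tilde m=\frac1g\left(m+\frac12\int_0^x(\Theta_t-\Theta_x^2)\,dx\right).
\end{gathered}
\end{equation}
Then $\partial_{\tilde x}=g^{-1}\partial_x$ and $\partial_{\tilde t}=g^{-2}(\partial_t-2\Theta_x\partial_x)$. Hence $\tilde L\circ g^{-1/2}e^{i\Theta}=g^{-5/2}e^{i\Theta}L$ and $\tilde f=f/g$. The forms $\theta\psi\,dx+i(\theta_x\psi-\theta\psi_x)\,dt$, with $\theta=\alpha$ or $\psi^\dagger$, are unchanged, and so are the equations for $\psi_y$ and $\phi_y$. Thus (\ref{T}) preserves the system. Its generator is $X$.

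The fields $Y$ generate the transformations
\begin{equation}\label{Y}
\tilde y=\upsilon(y),\qquad (\tilde\alpha,\tilde\chi)=(\upsilon')^{-1/2}\,V(y)\,(\alpha,\chi),\qquad V^\sharp V=I,\quad\upsilon'>0.
\end{equation}
These preserve the system because it contains no $y$-derivative of $\alpha$ or $\chi$. The field $Z(\delta)$ is a symmetry because $D_x\delta=0$.

The parts of $W$ with $E$ and $\Lambda$ express the freedom of integration in (\ref{sm}) and the linearity of (\ref{lax}). For the part with $H$, note that $(iD_t+D_x^2)\chi=-2\alpha\psi_x$ and $(-iD_t+D_x^2)\phi=2\psi_x^\dagger\psi$. For any matrix $H$ independent of $x$ and $t$, this gives
\begin{equation}\label{sq}
L(\chi H\psi^\dagger)=-2(\psi H\psi^\dagger)_x\,\alpha,\qquad
\bar L(\psi H\phi)=2(\psi H\psi^\dagger)_x\,\psi.
\end{equation}
These are the two linearized Schr\"odinger equations. The other linearized equations follow from (\ref{lax}), (\ref{sm}) and the product rule when $H$ is constant and Hermitian.

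\subsection{Linearization at a fixed level}

We use formal series $R=\sum_{k\le r}a_kD^k$ with $a_k\in\F$ and the rule $Da=aD+D_xa$. Products containing $D$ are always compositions of operators. Let $h=D^2+2u$, let $R_t$ be the result of applying $D_t$ to the coefficients, and put
\[
[L,R]=iR_t+hR-Rh,\qquad \{R\}=-iR_t+hR+Rh.
\]
For $\theta,\zeta\in\F$ one has
\begin{equation}\label{Dh}
D^{-1}\zeta h=\zeta D-\zeta_x+D^{-1}(\zeta_{xx}+2u\zeta).
\end{equation}
If $\bar L\zeta=0$, it follows that
\begin{align}
[L,\theta D^{-1}\zeta]&=(L\theta)D^{-1}\zeta+2(\theta\zeta)_x,\label{ida}\\
\{\theta D^{-1}\zeta\}&=(\bar L\theta)D^{-1}\zeta+2\zeta D\theta.\label{idb}
\end{align}

\begin{lemma}\label{indep}
(i) If $\{R\}=0$, then $R=0$.

(ii) Let $\zeta_a$ run over the entries of $\psi$ and $\beta$. If $\sum_a\theta_aD^{-1}\zeta_a$ is a differential operator, then every $\theta_a$ is zero.
\end{lemma}

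\begin{proof}
The leading term of $\{R\}$ is $2a_rD^{r+2}$, which gives (i). In (ii), the coefficient of $D^{-k-1}$ gives $\sum_a\theta_aD_x^k\zeta_a=0$ for all $k\ge0$. The Wronskian of the $\zeta_a$ is a nonzero polynomial in the coordinates, so the $\theta_a$ vanish on a dense set.
\end{proof}

For $G\in\F_n$ we define
\begin{align*}
\ell_n^jG&=\sum_k\frac{\partial G}{\partial(D_x^k\alpha_j^{(n)})}D^k-\sum_\nu\frac{\partial G}{\partial\chi^{(n)}_{j\nu}}D^{-1}\psi_\nu&&(n\ge0,\ 1\le j\le N),\\
\ell_{-1}^jG&=\sum_k\frac{\partial G}{\partial(D_x^k\bar\psi_j)}D^k+\sum_\nu\frac{\partial G}{\partial\phi_{j\nu}}D^{-1}\psi_\nu&&(n=-1,\ 1\le j\le M).
\end{align*}

\begin{lemma}\label{ell}
Let $G\in\F_n$, $n\ge-1$. Then $G\in\F_{n-1}$ if and only if $\ell_n^jG=\ell_n^j\bar G=0$ for all $j$. Each $\ell=\ell_n^j$ satisfies
\[
\ell(D_xG)=D\,\ell G,\qquad \ell(LG)=[L,\ell G],\qquad \ell(\bar LG)=\{\ell G\}.
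\]
If $n\ge0$, then also $\ell_{n+1}^j(D_yG)=\ell_n^jG$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{indep}(ii). The displayed formulas follow from
\[
\ell(D_xG)=D\,\ell G,\qquad \ell(iD_tG)=i(\ell G)_t-(\ell G)h.
\]
By the chain rule, it is enough to check these two identities on the coordinates of level $n$. For $n\ge0$ we have, modulo $\F_{n-1}$,
\begin{gather*}
iD_t\alpha^{(n)}\equiv-(D_x^2+2u)\alpha^{(n)},\\
D_x\chi^{(n)}\equiv-\alpha^{(n)}\psi,\qquad
iD_t\chi^{(n)}\equiv\alpha_x^{(n)}\psi-\alpha^{(n)}\psi_x.
\end{gather*}
The only case that is not immediate is the $t$-derivative of $\chi^{(n)}_{j\nu}$. It amounts to
\[
iD^{-1}\psi_{\nu,t}-D^{-1}\psi_\nu h=\psi_{\nu,x}-\psi_\nu D,
\]
which holds by (\ref{Dh}) and $\bar L\psi=0$. For $n=-1$ we use $L\psi^\dagger=0$, and the same identity handles $\phi_{j\nu}$.

Finally, for $n\ge0$, $D_y$ takes each coordinate of level $n$ to the corresponding one of level $n+1$, and takes all lower coordinates into $\F_n$. This gives the last formula.
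\end{proof}

Applying Lemma \ref{ell} from the highest level downwards, we obtain
\begin{equation}\label{drop}
\begin{aligned}
D_xG\in\F_n&\ \Longrightarrow\ G\in\F_n&&(n\ge-2),\\
D_yG\in\F_n&\ \Longrightarrow\ G\in\F_{n-1}&&(n\ge0).
\end{aligned}
\end{equation}
If $D_xG=0$, then $G\in\F_{-2}$, and inspection of the highest $x$-derivative of $m$ shows that $G\in\I$. So $\ker D_x=\I$. Inspection of the highest derivative of $f$ shows in the same way that an element of $\I$ killed by $D_t$ is a function of $y$, and that one killed by $D_y$ is a function of $t$.

\subsection{Operators that commute with $L$}

The next lemma is the obstruction to higher symmetries. The recursion for the coefficients of an operator commuting with $L$ calls for an $x$-primitive of $m_{tt}$ or $m_t$, and $\F$ contains none.

\begin{lemma}\label{key}
(i) If $[L,R]=0$, then $R$ is multiplication by a function of $y$.

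(ii) If $R$ is a differential operator and $[L,R]$ is multiplication by an element of $D_x\F$, then $R$ has order at most two.
\end{lemma}

\begin{proof}
The only coordinate whose $x$-derivative contains $m_{k,l}$ is $m_{k-1,l}$. Hence the Euler operators $\mathcal E_l=\sum_k(-D_x)^k\,\partial/\partial m_{k,l}$ vanish on $D_x\F$.

Let $R\ne0$ have order $r$. The coefficient of $D^k$ in $[L,R]$ is
\[
b_k=2D_xa_{k-1}+(iD_t+D_x^2)a_k-2\sum_{j\ge1}\binom{k+j}{j}a_{k+j}D_x^ju.
\]
Suppose that $b_k=0$ for $k\ge r-2$ and that $b_{r-3}\in D_x\F$. This holds in (i), and it holds in (ii) if $r\ge3$. The equations $b_{r+1}=b_r=b_{r-1}=0$ give, in turn,
\[
a_r\in\I,\qquad a_{r-1}\in wx+\I,\qquad a_{r-2}\in ra_ru+\I[x],
\]
where $w=-\frac i2D_ta_r$. Since $a_{r-1}u_x=D_x(a_{r-1}u-wm)$, the equation $b_{r-2}=0$ shows that $a_{r-3}+\frac i2ra_rm_t$ is a combination of $1,m,u,u_x$ with coefficients in $\I[x]$. Therefore the only term of $b_{r-3}-2D_xa_{r-4}$ that contains some $m_{k,2}$ is $\frac12ra_rm_{tt}$. Applying $\mathcal E_2$ gives $ra_r=0$. This proves (ii), and shows that $r=0$ in (i).

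For $r=0$, the equation $b_{-2}=0$ gives $a_{-3}\in wm-a_{-1}u+\I[x]$. The terms of $b_{-3}-2D_xa_{-4}$ that contain some $m_{k,1}$ are $i(wm_t-a_{-1}m_{xt})$. Applying $\mathcal E_1$ gives $2iw=0$. So $D_xa_0=D_ta_0=0$, and $a_0$ is a function of $y$. The operator $R-a_0$ commutes with $L$ and has no term of order $\ge0$. By the previous paragraph it vanishes.
\end{proof}

\begin{lemma}\label{ker}
(i) If $n\ge0$, $G\in\F_n$ and $LG\in\F_{n-1}$, then $G\in\sum_jc_j(y)\alpha_j^{(n)}+\F_{n-1}$ for some functions $c_j$.

(ii) If $G\in\F_0$ and $LG=0$, then $G=\sum_jc_j(y)\alpha_j+\sum_\nu d_\nu(y)\bar\psi_\nu$.
\end{lemma}

\begin{proof}
In (i), Lemma \ref{ell} gives $[L,\ell_n^jG]=0$ and $\{\ell_n^j\bar G\}=0$. So $\ell_n^jG=c_j(y)$ by Lemma \ref{key}(i), and $\ell_n^j\bar G=0$ by Lemma \ref{indep}(i). The first assertion of Lemma \ref{ell} now gives (i).

For (ii), apply this argument at level $0$ and then at level $-1$. What remains is a solution $G\in\F_{-2}$ of $LG=0$. Suppose that $G$ depends on some $m_{k,l}$, with $l$ maximal. Then $\partial(LG)/\partial m_{k,l+1}=i\,\partial G/\partial m_{k,l}\ne0$, a contradiction. Hence $G$ contains no $m_{k,l}$, and $0=\partial(LG)/\partial u=2G$.
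\end{proof}

\subsection{Solution of the determining equations}

Put $B=A^*$ and $U=D_x\mu$. The linearization of (\ref{sys}) is
\begin{equation}\label{det}
LA=-2U\alpha,\qquad \bar LB=-2U\beta,\qquad D_yU=-D_x(\beta A+B\alpha).
\end{equation}
We first find all solutions of (\ref{det}) in $\F$, without using the other linearized equations.

\subsubsection*{Step 1. Derivatives with respect to $y$}

Let $A\in\F_n$ with $n\ge1$. The last equation of (\ref{det}) and (\ref{drop}) give $U\in\F_{n-1}$. By Lemma \ref{ker}(i),
\[
A=C(y)\alpha^{(n)}+\check A,\qquad B=\beta^{(n)}C^\sharp+\check B,\qquad \check A,\check B\in\F_{n-1}.
\]
Write $\ell=\ell_{n-1}^j$. From Lemma \ref{ell}, (\ref{det}) and (\ref{un}),
\[
\ell U=\ell_n^j(D_yU)=-D(\beta C)_j,\qquad \ell u^{(n)}=-D\beta_j.
\]
Moreover $\ell u^{(s)}=0$ and $\ell\beta^{(s)}=0$ for $s<n$. Applying $\ell$ to the $k$-th component of the second equation of (\ref{det}), and using the conjugate of (\ref{un}), we find
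\[
\{\ell\check B_k\}=2\beta_kD(\beta C)_j-2(\beta C^\sharp)_kD\beta_j.
\]
By (\ref{idb}) and Lemma \ref{indep}(i), the only solution is
\[
\ell\check B_k=(\beta C)_jD^{-1}\beta_k-\beta_jD^{-1}(\beta C^\sharp)_k.
\]
By definition, however, $\ell\check B_k$ is a differential operator plus a combination of the $D^{-1}\psi_\nu$. Lemma \ref{indep}(ii) gives $(\beta C)_j\delta_{lk}=\beta_jC^\sharp_{lk}$ for all $j,k,l$. Taking $l=k$ gives $C=C^\sharp_{kk}I$. Hence $C=c(y)I$ with $c$ real.

Suppose that $n\ge2$, so that $\ell\alpha=0$. Then (\ref{un}) gives
\[
\ell(L\alpha_j^{(n)})=-2nu_y+2\alpha_jD\beta_j,\qquad \ell(-2U\alpha_j)=2c\,\alpha_jD\beta_j.
\]
The first equation of (\ref{det}) therefore yields $[L,\ell\check A_j]=2ncu_y=-2nc(\beta\alpha)_x$. By (\ref{ida}), the operator
\[
\ell\check A_j+nc\sum_k\alpha_kD^{-1}\beta_k
\]
commutes with $L$. It is a function of $y$ by Lemma \ref{key}(i), so $c=0$ by Lemma \ref{indep}(ii).

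By descending induction, $A\in c(y)\alpha_y+\F_0$ with $c$ real. After adding the characteristic of $Y(c,0)$ we may assume that $A\in\F_0$. Then $U\in\F_{-1}$ by (\ref{det}) and (\ref{drop}).

\subsubsection*{Step 2. Derivatives with respect to $x$ and $t$}

Write $\ell_0^1A_1=P+\sum_\nu\theta_\nu D^{-1}\psi_\nu$, where $P$ is a differential operator and $\theta\in\F_0$ is a column. Applying $\ell_0^1$ to $LA_1=-2U\alpha_1$ and using (\ref{ida}) gives
\[
[L,P]+2(\psi\theta)_x+\sum_\nu(L\theta_\nu)D^{-1}\psi_\nu=-2U.
\]
By Lemma \ref{indep}(ii),
\begin{equation}\label{P}
L\theta=0,\qquad [L,P]=-2D_x(\mu+\psi\theta).
\end{equation}
By Lemma \ref{key}(ii), $P$ has order at most two.

For the moment let $\tau,\sigma,\kappa$ be complex elements of $\I$, and read dots and subscripts as total derivatives. With $\xi,\vartheta$ as in (\ref{xi}), put
\[
P_0=i\vartheta-\tfrac14\dot\tau-\xi D-i\tau h,\qquad
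\mu_0=\tfrac12\int_0^x\vartheta_t\,dx-\tfrac12\dot\tau m-\xi m_x-\tau m_t.
\]
Using $2\xi_x=\dot\tau$ and $2\vartheta_x=\xi_t$, one finds
\[
[L,P_0]=2\tau u_t+2\xi u_x+2\dot\tau u-\vartheta_t=-2D_x\mu_0.
\]
If the commutator of $L$ with a differential operator is a function, the leading coefficient of that operator is killed by $D_x$ and so lies in $\I$. We can therefore choose $\tau$, $\sigma$ and $\kappa$ successively so that $P=P_0$.

Now (\ref{P}) reads $U=D_x(\mu_0-\psi\theta)$. By Lemma \ref{ker}(ii), $\theta$ is linear in $\alpha$ and $\psi^\dagger$, with coefficients depending on $y$. The part in $\alpha$ is absent because $U\in\F_{-1}$. So $\theta=-H(y)\psi^\dagger$ for some matrix $H$, and
\begin{equation}\label{U}
U=\tfrac12\vartheta_t-\dot\tau u-\xi u_x-\tau u_t+(\psi H\psi^\dagger)_x.
\end{equation}
By (\ref{sq}), $L(P_0\alpha+\chi H\psi^\dagger)=-2U\alpha=LA$. A second use of Lemma \ref{ker}(ii) gives matrices $K(y)$ and $Q(y)$ with
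\begin{equation}\label{A}
A=\left(i\vartheta-\tfrac14\dot\tau\right)\alpha-\xi\alpha_x-\tau\alpha_t+\chi H\psi^\dagger+K\alpha+Q\psi^\dagger.
\end{equation}

Since $U$ is real, (\ref{U}) shows that $\tau$, $\sigma$ and $D_t\kappa$ are real and that $H$ is Hermitian. Then $\operatorname{Im}\kappa$ is a function of $y$, and we absorb it into $K$. Insert (\ref{U}) and (\ref{A}) into the last equation of (\ref{det}). After using $u_y=-(\beta\alpha)_x$ and $\psi_y=-\beta\chi$, what is left is
\begin{multline*}
\tfrac12\vartheta_{ty}-\tau_{ty}u-\xi_yu_x-\tau_yu_t\\
+D_x\left[\psi H'\psi^\dagger+\beta(K+K^\sharp)\alpha+2\operatorname{Re}(\beta Q\psi^\dagger)\right]=0.
\end{multline*}
This is a polynomial in independent coordinates with coefficients in $\I$. Hence
\[
D_y\tau=D_y\sigma=D_yD_t\kappa=0,\qquad H'=0,\qquad K^\sharp=-K,\qquad Q=0.
\]
So $\tau$ and $\sigma$ are functions of $t$, and $\kappa$ is a function of $t$ plus a real function of $y$. The latter is absorbed into $K$. Finally, $\delta=\mu-\mu_0-\psi H\psi^\dagger$ is real and lies in $\ker D_x=\I$. We have shown that $(A,\mu)$ comes from one of the fields in Theorem \ref{main}(a).

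\subsubsection*{Step 3. Eigenfunctions and singular manifold}

Subtract that field, so that $A=0$ and $\mu=0$. The linearization of (\ref{lax}) then contains
\[
D_y\hat\psi=-\beta\hat\chi,\qquad D_x\hat\chi=-\alpha\hat\psi,\qquad \bar L\hat\psi=0.
\]
If $\hat\psi\in\F_n$ with $n\ge0$, then (\ref{drop}) gives first $\hat\chi\in\F_n$ and next $\hat\psi\in\F_{n-1}$. Hence $\hat\psi\in\F_{-1}$, and Lemma \ref{ker}(ii) applied to $\hat\psi^\dagger$ gives $\hat\psi=\psi\Lambda(y)$. The second equation gives $\hat\chi=\chi\Lambda+\chi_0$ with $\chi_0\in\I$. The first becomes $\psi\Lambda'=-\beta\chi_0$, so $\Lambda$ is constant and $\chi_0=0$.

By the linearization of (\ref{sm}), all three total derivatives of $\hat\phi-\Lambda^\dagger\phi-\phi\Lambda$ vanish. It is a constant Hermitian matrix $E$. This proves (a).

Only this last step used the linearization of (\ref{sm}). For a symmetry of (\ref{sys})--(\ref{lax}), the variation of $\psi$ does not contain $\phi$, which forces $H=0$. For a symmetry of (\ref{sys}), Steps 1 and 2 apply, and $H=0$ because $A$ does not contain $\chi$. This proves (b) and (c).

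It remains to decide when $Z(\delta)$ is equivalent to a point field. Such a field has $A=0$. Since $\alpha_x,\alpha_y,\alpha_{xx}$ are independent coordinates, it has no component along $\partial_x,\partial_y,\partial_t$. Then $\delta$ contains no derivatives, so $\delta=\delta(y,t)$. This completes the proof of Theorem \ref{main}.\qed

\section{Commutation relations}

We now take $\delta=\delta(y,t)$. The generators are subject to the single linear relation
\begin{equation}\label{rel}
X(0,0,1)=Y(0,iI)+W(0,-iI,0).
\end{equation}
By Theorem \ref{main}, the bracket of two generators is again in the list. Its parameters can be read from its components at $x=0$. For the generators that contain arbitrary functions, this gives
\begin{align*}
[X_1,X_2]&=X(\tau_{12},\sigma_{12},\kappa_{12})+Z\left(\tfrac12(\sigma_1\dot\kappa_2-\sigma_2\dot\kappa_1)\right),\\
[Y_1,Y_2]&=Y\left(c_1c_2'-c_2c_1',\ c_1K_2'-c_2K_1'-[K_1,K_2]\right),\\
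[X,Z(\delta)]&=Z\left(\tau\delta_t+\tfrac12\dot\tau\delta\right),\qquad [Y,Z(\delta)]=Z(c\,\delta_y),
\end{align*}
and $[X,Y]=[Z_1,Z_2]=0$, where
\begin{align*}
\tau_{12}&=\tau_1\dot\tau_2-\tau_2\dot\tau_1,\\
\sigma_{12}&=\tau_1\dot\sigma_2-\tau_2\dot\sigma_1+\tfrac12(\sigma_1\dot\tau_2-\sigma_2\dot\tau_1),\\
\kappa_{12}&=\tau_1\dot\kappa_2-\tau_2\dot\kappa_1+\tfrac12(\sigma_1\dot\sigma_2-\sigma_2\dot\sigma_1).
\end{align*}
The fields $W$ commute with $X$, $Y$ and $Z$. If they are labelled by block matrices, then
\[
[W(\mathsf w_1),W(\mathsf w_2)]=W([\mathsf w_2,\mathsf w_1]),\qquad
\mathsf w=\begin{pmatrix}\Lambda^\dagger&E\\H&-\Lambda\end{pmatrix}.
\]
These matrices form the Lie algebra of the Hermitian form $i\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, which is $u(M,M)$.

The field $W(0,0,H)$ is a squared eigenfunction symmetry, of the kind known for the KP hierarchy \cite{Oevel}, made local by the device used in \cite{Lou}. With $\Omega=(I+H\phi)^{-1}$, its flow at time one is
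\[
\tilde\alpha=\alpha+\chi\Omega H\psi^\dagger,\qquad
\tilde m=m+\partial_x\log\det(I+H\phi),
\]
together with $\tilde\psi=\psi\Omega$, $\tilde\chi=\chi\Omega$ and $\tilde\phi=\phi\Omega$. For $M=1$ this is the truncated Painlev\'e expansion of \cite{ACE}, with singular manifold $\phi+1/H$. Steps 1 and 2 show that these are the only new solutions of (\ref{det}) that can be built from finitely many eigenfunctions and their singular manifold.

\section{Similarity reductions}

We return to the Lax pair with $M=1$. By Theorem \ref{main}(b), its general point symmetry is
\[
v+\lambda(\psi\,\partial_\psi+\chi\,\partial_\chi),\qquad v=X(\tau,\sigma,\kappa)+Y(c,K)+Z(\delta),\quad\lambda\in\mathbb C.
\]
A reduction requires $(\tau,\sigma,c)\ne0$. We work in a neighbourhood where each of $\tau,\sigma,\dot\kappa,c$ vanishes either identically or nowhere. The points that have such a neighbourhood form an open dense set.

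\begin{theorem}\label{normal}
After a change of sign, transformations (\ref{T}) and (\ref{Y}), a shift $m\to m+\Delta(y,t)$ and a shift of $\lambda$, the field $v$ takes one of the forms
\begin{gather*}
\partial_t\pm\partial_y,\qquad \partial_x\pm\partial_y,\qquad \partial_t+Y(0,K),\\
\partial_y+X(0,0,\epsilon t)\quad(\epsilon=0,\pm1),\qquad \partial_x+Y(0,K)+Z(\delta).
\end{gather*}
\end{theorem}

\begin{proof}
Transformation (\ref{T}) fixes $Y$ and, modulo fields $Z$, takes $X$ to the field of the same type with
\[
\tilde\tau=g^2\tau,\qquad \tilde\xi=\tau(\dot gx+\dot S)+g\xi,\qquad \tilde\vartheta=\vartheta+\tau\Theta_t+\xi\Theta_x.
\]
By a change of sign, the first nonzero function among $\tau,\sigma,c$ is positive.

If $\tau>0$, take $g=\tau^{-1/2}$ and $\dot S=-g\sigma/\tau$. Then $\tilde\tau=1$, $\tilde\xi=0$, and $\tilde\vartheta$ is a function of $t$ that $\Theta_0$ removes. If $\tau=0$ and $\sigma>0$, the choice $g=1/\sigma$, $\dot S=-2\kappa/\sigma^2$ turns $X$ into $\partial_x$. If $\tau=\sigma=0$ and $\dot\kappa\ne0$, take $T=\epsilon\kappa$ with $\epsilon=\operatorname{sign}\dot\kappa$. If $\tau=\sigma=\dot\kappa=0$, move $\kappa$ into $K$ and $\lambda$ by (\ref{rel}).

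If $c\ne0$, transformation (\ref{Y}) with $\upsilon'=1/|c|$ and $cV'=-VK$ turns $Y$ into $\pm\partial_y$. Finally, the shift of $m$ adds $\tau\Delta_t+c\Delta_y$ to $\delta$. It removes $\delta$ unless $\tau=c=0$.
\end{proof}

The last form gives $\alpha=e^{xK}F(y,t)$ and $u=\delta$. System (\ref{sys}) becomes $\delta_y=0$ and the linear equation $iF_t+(K^2+2\delta)F=0$.

In the other cases we denote the reduced variables by $p,q$, the reduced fields by $F(p,q),w(p,q)$, and the reduced eigenfunctions by $\Phi(p,q),\Sigma(p,q)$. From now on $u$ stands for $w_p$. Three of the four reduced problems contain the equations
\begin{equation}\label{common}
\Sigma_p=-F\Phi,\qquad \Phi_q=-i(\Phi_{pp}+2u\Phi),\qquad \Sigma_q=i(F\Phi_p-F_p\Phi).
\end{equation}

\subsection{$\tau\ne0$, $c\ne0$}\label{r1}

Here $v=\partial_t+\epsilon\partial_y$ with $\epsilon=\pm1$.
\begin{itemize}
\item Reduced variables and fields: $p=x$, $q=t-\epsilon y$, $\alpha=F$, $m=w$.
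\item Reduced eigenfunctions: $(\psi,\chi)=e^{\epsilon\lambda y}(\Phi,\Sigma)$.
\item Reduced spectral problem: (\ref{common}) and $\Phi_{pp}=(i\lambda-2u)\Phi+i\epsilon F^*\Sigma$.
\item Reduced equations: $iF_q+F_{pp}+2uF=0$ and $u_q=\epsilon(F^*F)_p$.
\end{itemize}
This is the vector form of the Yajima--Oikawa system \cite{YO}. It corresponds to the first reduction of \cite{ACE}.

\subsection{$\tau=0$, $\sigma\ne0$, $c\ne0$}\label{r2}

Here $v=\partial_x+\epsilon\partial_y$ with $\epsilon=\pm1$.
\begin{itemize}
\item Reduced variables and fields: $p=x-\epsilon y$, $q=t$, $\alpha=F$, $m=w$.
\item Reduced eigenfunctions: $(\psi,\chi)=e^{\epsilon\lambda y}(\Phi,\Sigma)$.
\item Reduced spectral problem: (\ref{common}) and $\Phi_p=\lambda\Phi+\epsilon F^*\Sigma$.
\item Reduced equations: $iF_q+F_{pp}+2uF=0$ and $(u-\epsilon F^*F)_p=0$.
\end{itemize}
A phase depending on $q$ makes $u=\epsilon F^*F$. This is the Manakov system \cite{Manakov}, and it corresponds to the third reduction of \cite{ACE}.

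\subsection{$\tau\ne0$, $c=0$}\label{r3}

Here $v=\partial_t+Y(0,K)$.
\begin{itemize}
\item Reduced variables and fields: $p=x$, $q=y$, $\alpha=e^{tK(y)}F$, $m=w$.
\item Reduced eigenfunctions: $\psi=e^{\lambda t}\Phi$, $\chi=e^{t(\lambda+K)}\Sigma$.
\item Reduced spectral problem. The equation for $\chi_t$ becomes $(\lambda+K)\Sigma=i(F\Phi_p-F_p\Phi)$. Where $\lambda+K$ is invertible, we eliminate $\Sigma$ and obtain
\[
\Phi_{pp}=(i\lambda-2u)\Phi,\qquad \Phi_q=iF^*\bigl(\lambda+K(q)\bigr)^{-1}(F_p\Phi-F\Phi_p).
\]
\item Reduced equations: $F_{pp}+(2u+iK(q))F=0$ and $u_q=-(F^*F)_p$.
\end{itemize}
The second reduction of \cite{ACE} is the case $K=0$, with a single fixed pole. In general there are up to $N$ poles, whose positions are arbitrary functions of $q$. These equations have the form of the source terms in Mel'nikov's KdV equation with self-consistent sources \cite{Melnikov}.

\subsection{$\tau=\sigma=0$, $c\ne0$}\label{r4}

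Here $v=\partial_y+X(0,0,\epsilon t)$ with $\epsilon=0,\pm1$. This case does not appear in \cite{ACE}.
\begin{itemize}
\item Reduced variables and fields: $p=x$, $q=t$, $\alpha=e^{i\epsilon ty}F$, $m=w+\frac12\epsilon xy$.
\item Reduced eigenfunctions: $\psi=e^{(\lambda-i\epsilon t)y}\Phi$, $\chi=e^{\lambda y}\Sigma$.
\item Reduced spectral problem: (\ref{common}) and $\Phi=-zF^*\Sigma$, where $z=(\lambda-i\epsilon q)^{-1}$.
\item Reduced equations: $iF_q+F_{pp}+2uF=0$ and $(F^*F)_p=-\epsilon/2$.
\end{itemize}
To identify this system, put $\rho=F^*F$ and $i\gamma=F^*F_p-F_p^*F$. Since $\rho_q+\gamma_p=0$,
\[
\rho=\rho_0(q)-\tfrac12\epsilon p,\qquad \gamma=\gamma_0(q)-p\,\frac{d\rho_0}{dq}.
\]
For $N=1$ this solves the system by a quadrature. Let $N\ge2$, regard $\rho$ and $\gamma$ as given, and work where $\rho\ne0$. The projector $\Pi=FF^*/\rho$ satisfies
\[
F_pF^*-FF_p^*=i\gamma\Pi-\rho[\Pi,\Pi_p].
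\]
Hence the identity $i(FF^*)_q+(F_pF^*-FF_p^*)_p=0$ becomes
\begin{equation}\label{HF}
i(\rho\,\Pi_q+\gamma\,\Pi_p)=\bigl(\rho[\Pi,\Pi_p]\bigr)_p,
\end{equation}
and the spectral problem becomes
\[
\Sigma_p=z\rho\,\Pi\Sigma,\qquad
\Sigma_q=-\bigl(z\gamma\Pi+iz\rho[\Pi,\Pi_p]+iz^2\rho^2\Pi\bigr)\Sigma.
\]
Conversely, let $\Pi$ be a projector of this type that solves (\ref{HF}). Choose $F$ in its range, with the modulus fixed by $\rho$ and the phase by $\gamma$. Then $R=iF_q+F_{pp}$ satisfies $RF^*=FR^*$, so $R=-2uF$ with $u$ real.

Take $J=I$ and $\gamma=0$. For $\epsilon=0$ and $\rho=1$, equation (\ref{HF}) is the Heisenberg ferromagnet with values in $\mathbb{CP}^{N-1}$. For $\epsilon=-1$ and $\rho=p/2$, it is the radially symmetric ferromagnet in the plane, and the problem is non-isospectral. When $N=2$ and $\Pi$ is represented by a unit vector $\vec S$, these are the classical equations \cite{Takhtajan,MYa}
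\[
\vec S_q=\vec S\times\vec S_{pp},\qquad \vec S_q=\vec S\times\Bigl(\vec S_{pp}+\frac1p\vec S_p\Bigr).
\]

\subsection{The spectral parameter}

A parameter in a Lax pair is useful only if no gauge transformation removes it \cite{Marvan}. Write the problems of Sections \ref{r1}--\ref{r4} as $\Psi_p=\mathsf U_\lambda\Psi$, $\Psi_q=\mathsf V_\lambda\Psi$. The unknown $\Psi$ is $(\Phi,\Phi_p,\Sigma)$, $(\Phi,\Sigma)$, $(\Phi,\Phi_p)$ and $\Sigma$, and the fields are $(F,u)$, $F$, $(F,u)$ and $\Pi$, respectively. In the last case $N\ge2$.

\begin{theorem}
In each of the four cases, no gauge transformation depending smoothly on $p$, $q$, the fields and finitely many of their derivatives relates two different values of $\lambda$.
\end{theorem}

\begin{proof}
Let $G$ be invertible, with $D_pG=\mathsf U_{\tilde\lambda}G-G\mathsf U_\lambda$ and $D_qG=\mathsf V_{\tilde\lambda}G-G\mathsf V_\lambda$.

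The systems of Sections \ref{r1}, \ref{r2} and \ref{r4} are evolution equations in $q$, and $\mathsf U$ contains no derivatives of the fields. Inspection of the highest $p$-derivative gives $G=G(p,q)$. In Section \ref{r3} the coordinates are $\partial_q^kF$, $\partial_q^kF_p$ and $\partial_p^ku$. Neither $\mathsf V$ nor $D_q\partial_p^ku$ contains a $q$-derivative of $F$ or $F_p$. So the $q$-equation removes the first two families from $G$, and the $p$-equation then removes the third. Again $G=G(p,q)$.

We now split the $p$-equation with respect to the fields, writing $e_{jk}$ for the matrix units. In Section \ref{r3}, $G$ commutes with $e_{21}$. In Section \ref{r1} it also commutes with $e_{2k}$ and $e_{k1}$ for $k\ge3$. In both cases $G=aI+be_{21}$ with $a\ne0$, and what remains is
\[
a_pI+b_pe_{21}=b(e_{11}-e_{22})+i(\tilde\lambda-\lambda)a\,e_{21}.
\]
The diagonal gives $b=0$, and then $\tilde\lambda=\lambda$.

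In Section \ref{r2}, $G$ commutes with $e_{1k}$ and $e_{k1}$ for $k\ge2$. So $G=aI$ and $a_pI=(\tilde\lambda-\lambda)a\,e_{11}$, which gives $\tilde\lambda=\lambda$.

In Section \ref{r4} we have $G_p=\rho(\tilde z\,\Pi G-z\,G\Pi)$. The quotient $F^*CF/F^*F$ is constant on an open set only if $C$ is scalar. Hence the differences of the projectors in an open set span $sl(N,\mathbb C)$, and conjugation by $G$ acts on $sl(N,\mathbb C)$ as multiplication by $\tilde z/z$. Since conjugation preserves brackets, $\tilde z=z$.
\end{proof}

\section{Conclusions}

We have found all local symmetries of the $N$-component NLS equation in $2+1$ dimensions, of its Lax pair, and of its extension by the singular manifold. The only ones that are not point symmetries are shifts of $m$ that leave $m_x$ unchanged. In particular, up to these shifts, the list computed in \cite{ACE} is complete at every order. The eigenfunctions and the singular manifold add exactly the algebra $u(M,M)$, which contains both the symmetry that produces the spectral parameter and the generator of the truncated Painlev\'e expansion.

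Near generic points, the point symmetries of the Lax pair give four types of nonlinear reduction to $1+1$ dimensions, each with a non-removable spectral parameter. Two correspond to reductions of \cite{ACE}, and a third extends the remaining one by arbitrary moving poles. The fourth shows that the Heisenberg ferromagnet and its radial version are similarity reductions of the same system. Discrete symmetries, and symmetries involving potentials other than those in (\ref{lax}) and (\ref{sm}), have not been classified here.

\end{document}
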